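\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\GL{GL(d,\mathbb{R})}
\def\Id{\mathrm{Id}}
\def\Reg{\mathcal{R}}
\def\eps{\varepsilon}
\def\bA{\bar A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ch}[1]{\langle #1\rangle}

\begin{document}

\title[A Liv\v{s}ic theorem for algebraic hulls]{A Liv\v{s}ic theorem for algebraic hulls of matrix cocycles over non-uniformly hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

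\begin{abstract}
Let $(f,\mu)$ be a non-uniformly hyperbolic system and let $A:M\to\GL$ be H\"older continuous. We show that $A$ is measurably cohomologous to a cocycle with values in a group contained in the Zariski closure of its periodic data. The transfer map is H\"older continuous on sets of measure arbitrarily close to one. Neither fiber bunching nor local product structure is assumed. When $\mu$ has local product structure we also prove a converse. For periodic data lying in an arbitrary closed subgroup, the corresponding statement holds if $A$ has a single Lyapunov exponent, and fails for a discrete subgroup of $GL(2,\R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an invertible ergodic transformation of a probability space $(M,\mu)$ and let $A:M\to\GL$ be measurable. We say that $A$ \emph{reduces} to a subgroup $H\subset\GL$ if there is a measurable \emph{transfer map} $P:M\to\GL$ with
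\begin{equation}\label{eq:red}
P(f(x))^{-1}A(x)P(x)\in H\quad\text{for $\mu$-almost every }x.
\end{equation}
Coboundaries are the cocycles that reduce to $\{\Id\}$. A subset of $\GL$ is \emph{Zariski closed} if it is defined by real polynomial equations in the matrix entries, and Zariski closed subgroups are called \emph{algebraic}. Among the algebraic subgroups to which $A$ reduces there is, up to conjugacy, a smallest one, the \emph{algebraic hull} of $A$ \cite[Proposition 9.2.1]{Zim84}.

When $f$ is a hyperbolic system and $A$ is H\"older continuous, one would like to detect reductions from the \emph{periodic data}
\[
\Per(A)=\{A^n(p):\ n\ge1,\ f^n(p)=p\},\qquad A^n(x)=A(f^{n-1}(x))\cdots A(x).
\]
The model is the theorem of Liv\v{s}ic \cite{Liv72}, by which an abelian cocycle with trivial periodic data is a coboundary. Three of its extensions are relevant here.

\emph{$\circ$ Non-commutative groups.} Over uniformly hyperbolic systems, Kalinin \cite{Kal11} showed that $\Per(A)=\{\Id\}$ forces $A$ to be a H\"older coboundary, with no a priori control on the growth of $A^n$.

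\emph{$\circ$ Other relations among periodic data.} Two cocycles have equal periodic data exactly when the periodic data of their direct sum lie in the diagonal subgroup. Over uniformly hyperbolic systems this case was treated by Parry \cite{Par99} and Schmidt \cite{Sch99} and, for fiber bunched matrix cocycles, by Backes \cite{Bac15} and Sadovskaya \cite{Sad15}. Ceki\'c and Lefeuvre \cite{CL} treated equality of traces for unitary cocycles. Kalinin and Sadovskaya \cite{KS26} recently treated conjugate periodic data with narrow spectrum. These works produce continuous transfer maps. Each of them concerns one particular relation and restricts the growth of the cocycle.

\emph{$\circ$ Non-uniformly hyperbolic dynamics.} For a hyperbolic measure and a real-valued cocycle, trivial periodic data yield a measurable transfer map \cite[Theorem S.4.17]{KH95}. This was extended to $\GL$ by Backes and Poletti \cite{BP18} and, independently, by Zou and Cao \cite{ZC19}. The latter authors went on to Banach cocycles and non-ergodic measures \cite{ZC21}. In all these results the periodic data are trivial.

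There is also the question of regularity. Assuming that $\mu$ has local product structure, Backes and Poletti \cite{BP18} proved that the transfer map of a matrix coboundary is H\"older on sets of large measure, extending work of Pollicott \cite{Pol05}. For the regularity of measurable reductions over uniformly hyperbolic systems see \cite{GS97,But18}.

Here we treat all polynomial relations at once, for all H\"older matrix cocycles and all ergodic hyperbolic measures. The two theorems of \cite{BP18} correspond to the case $H=\{\Id\}$.

\subsection{Main results}
Throughout, $f$ is a $C^{1+\text{H\"older}}$ diffeomorphism of a closed manifold $M$, $\mu$ is an ergodic hyperbolic invariant probability measure, and $A:M\to\GL$ is $\alpha$-H\"older. A map is \emph{$\beta$-H\"older on large sets} if it is $\beta$-H\"older on compact sets of measure arbitrarily close to $1$. The exponent $\beta\in(0,\alpha]$ below depends only on $(f,\mu,A)$, and $\beta=\alpha$ if all Lyapunov exponents of $A$ coincide.

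A \emph{block} is a set $\Lambda$ of positive measure and small diameter inside a suitable Pesin set. We denote by $\Per_\Lambda(A)\subset\Per(A)$ the data of the periodic orbits obtained by closing up concatenations of orbit segments that start and end in $\Lambda$. The precise definitions are in Section~\ref{sec:nuh}.

\begin{theorem}\label{thm:main}
The cocycle $A$ reduces to an algebraic subgroup $H$ contained in the Zariski closure of $\Per(A)$.

More precisely, for any block $\Lambda$ one can take $H$ inside the Zariski closure of $\Per_\Lambda(A)$, with a transfer map that is $\beta$-H\"older on large sets. If $A$ takes values in an algebraic subgroup $G$, the transfer map can be chosen with values in $G$.
\end{theorem}

Thus, after a measurable change of coordinates, every polynomial equation satisfied by the periodic data is satisfied by all the products $A^n(x)$, for almost every $x$. The equations need not define a group, and need not be invariant under conjugation. Here are some special cases.
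\begin{itemize}
\item If $\Per(A)$ lies in an algebraic subgroup, then $A$ reduces to that subgroup. For instance, if all $A^n(p)$ preserve a given subspace, bilinear form or tensor, then $A$ preserves a measurable field of objects of the same type.
\item If all $A^n(p)$ are unipotent, then so are the elements of $H$. By Kolchin's theorem, $A$ reduces to the unipotent upper triangular group.
\item If $\Per(A)=\{\Id\}$, then $A$ is a coboundary, so its exponents vanish and $\beta=\alpha$. We obtain the transfer map of \cite[Theorem 1.1]{BP18} with the regularity of \cite[Theorem 1.2]{BP18}, without local product structure.
\end{itemize}

Under local product structure there is a converse.

\begin{theorem}\label{thm:converse}
Suppose that $\mu$ has local product structure. Let $H$ be an algebraic subgroup and let $P$ be a measurable map satisfying \eqref{eq:red}. Then
\begin{enumerate}
\item[(a)] the map $x\mapsto P(x)H\in\GL/H$ is $\beta$-H\"older on large sets;
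\item[(b)] there is a block $\Lambda$ such that each element of $\Per_\Lambda(A)$ is conjugate to an element of $H$.
\end{enumerate}
\end{theorem}

Both conclusions can fail without local product structure (Remark~\ref{rem:lps}). Since the Zariski closure of a subgroup is a subgroup, the two theorems give the following criterion.

\begin{corollary}
Suppose that $\mu$ has local product structure, and let $Z\subset\GL$ be Zariski closed and invariant under conjugation. Then the algebraic hull of $A$ is contained in $Z$ if and only if $\Per_\Lambda(A)\subset Z$ for some block $\Lambda$. In particular, $A$ is a measurable coboundary if and only if $\Per_\Lambda(A)=\{\Id\}$ for some block $\Lambda$.
\end{corollary}

Finally, one may ask whether $A$ reduces to every \emph{closed} subgroup containing its periodic data.

\begin{theorem}\label{thm:closed}
\textup{(a)} Suppose that all Lyapunov exponents of $A$ coincide. If a closed subgroup $H$ contains $\Per_\Lambda(A)$ for some block $\Lambda$, then $A$ reduces to $H$, with a transfer map that is $\alpha$-H\"older on large sets.

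\textup{(b)} Let $f$ be Smale's horseshoe diffeomorphism of $S^2$. There are an ergodic measure $\mu$ on the horseshoe, a H\"older map $A:S^2\to GL(2,\R)$ and a discrete subgroup $\Gamma\supset\Per(A)$ such that $A$ does not reduce to $\Gamma$.
\end{theorem}

We do not know whether an example as in (b) exists for a measure with local product structure. We also make no claim that $\beta$ is optimal when there are several exponents.

The proof of Theorem~\ref{thm:main} uses holonomies along homoclinic loops. This idea is due to Parry and Schmidt \cite{Par99,Sch99}, and was put in the form of a representation in \cite{CL}. In our setting $A$ need not have holonomies, but they exist once its Lyapunov exponents are divided out. The main point is that this division can be performed on the periodic matrices without leaving their Zariski closure. The remaining growth is then so slow that exponentially accurate polynomial identities must be exact. For Theorem~\ref{thm:converse} we follow Viana's way of using Ledrappier's invariance principle \cite{Via08}.

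Section~\ref{sec:prelim} collects the tools from Pesin theory. Theorems~\ref{thm:main}, \ref{thm:converse} and \ref{thm:closed} are proved in Sections~\ref{sec:main}, \ref{sec:converse} and \ref{sec:closed}, respectively.

\section{Preliminaries and notation}\label{sec:prelim}

We normalize the metric so that $\operatorname{diam}M\le1$. The letter $K$ stands for a constant whose value may change from line to line. We set $A^0(x)=\Id$ and $A^{-n}(x)=A^n(f^{-n}x)^{-1}$.

\subsection{Linear cocycles and Lyapunov exponents}
Let $\lambda_1>\dots>\lambda_l$ be the Lyapunov exponents of $A$. Let $\Delta=\sum_i\lambda_i\Pi_i$ be the diagonal matrix that lists them with multiplicity, the $\Pi_i$ being coordinate projections. We use the Oseledets--Pesin reduction theorem \cite[Theorem S.2.10 and Lemma S.2.12]{KH95}: for each $\eps>0$ there are measurable maps $L,B$ into $\GL$ and a measurable function $q$, defined on an invariant set of full measure, such that $B(x)$ commutes with $\Delta$ and
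\begin{equation}\label{eq:OP}
\begin{gathered}
L(fx)^{-1}A(x)L(x)=B(x)e^{\Delta},\qquad \norm{B(x)^{\pm1}}\le e^{\eps/4},\\
\norm{L(x)^{\pm1}}\le q(x),\qquad e^{-\eps/4}\le q(fx)/q(x)\le e^{\eps/4}.
\end{gathered}
\end{equation}

We need regular sets that also contain points which are not typical for $\mu$. Let $\Reg_{\eps,N}$ be the set of all $x\in M$ for which some $L_x\in\GL$ satisfies
\begin{equation}\label{eq:reg}
\norm{(A^n(x)L_xe^{-n\Delta})^{\pm1}}\le Ne^{\eps|n|}\quad\text{for all }n\in\Z.
\end{equation}
This set is compact, and $\Reg_\eps=\bigcup_N\Reg_{\eps,N}$ has full measure by \eqref{eq:OP}. Taking $L_{f^kx}=A^k(x)L_xe^{-k\Delta}$ shows that $f^k(\Reg_{\eps,N})\subset\Reg_{\eps,Ne^{\eps|k|}}$. For $x\in\Reg_\eps$ put
\[
\Theta(x)=L_x\Delta L_x^{-1},\qquad \bA(x)=A(x)e^{-\Theta(x)}.
\]
The next lemma is a variant of Brin's argument \cite{Bri01}.

\begin{lemma}\label{lem:holder}
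There are $\beta\in(0,\alpha]$ and $\eps_0,K>0$ with the following property. For $\eps\le\eps_0$ the matrix $\Theta(x)$ does not depend on the choice of $L_x$, and for all $N$ and all $x,y\in\Reg_{\eps,N}$,
\[
\norm{\Theta(x)-\Theta(y)}+\norm{\bA(x)^{\pm1}-\bA(y)^{\pm1}}\le KN^4\dist(x,y)^\beta .
\]
If $l=1$ one can take $\beta=\alpha$.
\end{lemma}

\begin{proof}
If $l=1$ then $\Theta=\lambda_1\Id$ and the claim is clear. Otherwise put $\gamma=\min_i(\lambda_i-\lambda_{i+1})$ and $\eps_0=\gamma/4$. By telescoping, there is $b>0$ such that $\norm{A^n(y)A^n(x)^{-1}-\Id}\le e^{b|n|}\dist(x,y)^\alpha$ for all $x,y,n$. The matrix $T=L_y^{-1}L_x$ satisfies
\[
e^{n\Delta}Te^{-n\Delta}=(A^n(y)L_ye^{-n\Delta})^{-1}\,A^n(y)A^n(x)^{-1}\,(A^n(x)L_xe^{-n\Delta}).
\]
Let $m\ge0$ be an integer with $e^{bm}\dist(x,y)^\alpha\le1$. Using $n=\pm m$ we get, for $i\neq j$,
\[
\norm{\Pi_iT\Pi_j}\le2N^2e^{2\eps m}e^{-\gamma m}\le 2N^2e^{-\gamma m/2}.
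\]
Taking $m$ as large as possible gives $\norm{\Pi_iT\Pi_j}\le KN^2\dist(x,y)^\beta$, where $\beta=\min\{\alpha,\alpha\gamma/(2b)\}$. Therefore
\[
\norm{L_x\Pi_iL_x^{-1}-L_y\Pi_iL_y^{-1}}=\norm{L_y(T\Pi_i-\Pi_iT)L_x^{-1}}\le KN^4\dist(x,y)^\beta .
\]
Since $\Theta$ and $e^{\pm\Theta}$ are fixed linear combinations of these projections, the estimate follows. The case $x=y$ gives the independence of $L_x$.
\end{proof}

In particular $\Theta(fx)A(x)=A(x)\Theta(x)$. Hence, for $x\in\Reg_{\eps,N}$ and $n\in\Z$,
\begin{equation}\label{eq:slow}
\bA^n(x)=A^n(x)e^{-n\Theta(x)},\qquad\norm{\bA^n(x)^{\pm1}}\le N^2e^{\eps|n|}.
\end{equation}

\subsection{Non-uniformly hyperbolic systems}\label{sec:nuh}
Hyperbolicity of $\mu$ means that the Lyapunov exponents of $Df$ are non-zero. Fix $\chi>0$ smaller than all their absolute values, put $\eta=\chi/4$, and fix a sufficiently small $\kappa\in(0,\eta)$. The \emph{Pesin set} $Q_\ell$ consists of the points $x$ along whose orbit there is an invariant splitting $E^s\oplus E^u$ such that, for all $k\in\Z$ and $n\ge0$,
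\[
\norm{Df^n|E^s_{f^kx}},\ \norm{Df^{-n}|E^u_{f^kx}}\le\ell e^{\kappa|k|}e^{-\chi n/2},\qquad
\angle(E^s_{f^kx},E^u_{f^kx})\ge\ell^{-1}e^{-\kappa|k|}.
\]
We recall some consequences of the stable manifold theorem \cite{BaP07}. The set $Q_\ell$ is compact, and local stable and unstable manifolds vary continuously over it. There are $\delta_\ell,K_\ell>0$ such that for $x,y\in Q_\ell$ with $\dist(x,y)<\delta_\ell$, the set $W^u_{\rm loc}(x)\cap W^s_{\rm loc}(y)$ is a single point $[x,y]$. This point depends continuously on $(x,y)$, and
\begin{equation}\label{eq:bracket}
\dist(f^{-n}x,f^{-n}[x,y]),\ \dist(f^ny,f^n[x,y])\le K_\ell e^{-\eta n}\dist(x,y)\qquad(n\ge0).
\end{equation}
Conversely, if a point in place of $[x,y]$ makes both distances at most $\delta_\ell e^{-\eta n}$ for all $n\geq0$, then it equals $[x,y]$.

A \emph{segment} of a set $\Lambda$ is a string $(x,fx,\dots,f^{n-1}x)$ with $n\ge1$ and $x,f^nx\in\Lambda$. A \emph{word} $w$ is a finite, possibly empty, concatenation of segments, and $|w|$ is its number of points. A \emph{chain} is a bi-infinite concatenation of segments $\omega=(x_i)_{i\in\Z}$, one of which starts at time $0$. The times at which segments start are the \emph{junctions}. We write $\omega=\omega^-.\omega^+$, where $\omega^-=(x_i)_{i<0}$ is the past and $\omega^+=(x_i)_{i\ge0}$ is the future, and we denote the shift by $\sigma$.

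The following is a form of Katok's shadowing lemma \cite{Kat80,KH95}. We include the proof in order to have the estimates in the shape we need.

\begin{lemma}\label{lem:shadow}
There are a compact set $\Lambda^*$ of positive measure and constants $\delta^*,K,\ell>0$ with the following property. If $\Lambda\subset\Lambda^*$ has diameter $\delta\le\delta^*$, then each chain $\omega=(x_i)$ of $\Lambda$ has a \emph{shadow} $\pi(\omega)\in Q_\ell$, depending only on the sequence $(x_i)$, such that
\begin{enumerate}
\item[(a)] $\pi(\sigma^t\omega)=f^t\pi(\omega)$ for each junction $t$;
\item[(b)] $\dist(f^i\pi(\omega),x_i)\le K\sup_{t\in\Z}e^{-\eta|i-t|}\dist(fx_{t-1},x_t)$ for all $i$;
\item[(c)] if $\omega$ and $\omega'$ agree on $[a,b)$, where $-\infty\le a<b\le\infty$, then
\[
\dist(f^i\pi(\omega),f^i\pi(\omega'))\le K\delta e^{-\eta\min\{i-a,\,b-i\}}\quad\text{for }a\le i\le b.
\]
\end{enumerate}
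\end{lemma}

\begin{proof}
On an invariant set of full measure there are Lyapunov charts $\Psi_x=\exp_x\circ\, C(x)$, with $C(x)$ linear, defined on balls of radius $r(x)$ in $\R^s\times\R^u$ \cite[Theorem S.3.1]{KH95}. We use the maximum of the two Euclidean norms. The charts are uniformly Lipschitz, their inverses are $r(x)^{-1}$-Lipschitz, and $e^{-\kappa}\le r(fx)/r(x)\le e^\kappa$. The derivative of $\Psi_{fx}^{-1}f\Psi_x$ is everywhere $\kappa$-close to a linear map $D^s_x\oplus D^u_x$ with $\norm{D_x^s},\norm{(D_x^u)^{-1}}\le e^{-\chi}$.

Let $\Lambda^*$ be a compact set of positive measure on which $r$ and $C$ are continuous. If $\delta^*$ is small, then for each chain the map $g_i=\Psi_{x_{i+1}}^{-1}f\Psi_{x_i}$ is defined on the ball of radius $cr(x_i)$, for a fixed $c>0$, and
\[
g_i=(D^s_{x_i}\oplus D^u_{x_i})+\varphi_i,\qquad \operatorname{Lip}\varphi_i\le2\kappa,\qquad|\varphi_i(0)|\le K_0\dist(fx_i,x_{i+1}).
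\]
The sequences with $v_{i+1}=g_i(v_i)$ are the fixed points of the operator
\[
(Tv)_i=\big(D^s_{x_{i-1}}v^s_{i-1}+\varphi^s_{i-1}(v_{i-1}),\ (D^u_{x_i})^{-1}(v^u_{i+1}-\varphi_i^u(v_i))\big).
\]
With $\theta=e^{-\chi}+2\kappa<e^{-\chi/2}$ we have
\begin{equation}\label{eq:T}
|(Tv)_i-(Tv')_i|\le\theta\max_{|j-i|\le1}|v_j-v'_j|.
\end{equation}
Let $m_i$ be the supremum in (b). Then $m_{i\pm1}\le e^\eta m_i$ and $|(T0)_i|\le K_0e^\eta m_i$. So $T$ preserves the set $\{v:|v_i|\le K_1m_i\text{ for all }i\}$, where $K_1=K_0e^\eta/(1-\theta e^\eta)$. This set lies in the domain of $T$ when $\delta^*$ is small, because $\kappa<\eta$. By \eqref{eq:T}, $T$ has a unique fixed point $v$ in it. We put $\pi(\omega)=\Psi_{x_0}(v_0)$, and (a) and (b) follow.

In the situation of (c), the two operators have the same $i$-th component for $a<i<b-1$. Iterating \eqref{eq:T}, starting from $|v_j-v_j'|\le2K_1\delta$, gives (c).

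Finally, by the cone criterion the sequence $Dg_i(v_i)$ is uniformly hyperbolic with rate $\chi/2$. Since $r(x_k)\ge e^{-\kappa|k|}\min_{\Lambda^*}r$, the point $\pi(\omega)$ lies in a fixed $Q_\ell$.
\end{proof}

A \emph{block} is a subset $\Lambda\subset\Lambda^*$ of positive measure and diameter at most $\delta^*$. For a non-empty word $w$ of $\Lambda$, the point $p_w=\pi(w^\infty.w^\infty)$ is fixed by $f^{|w|}$. We set
\[
\Per_\Lambda(A)=\{A^{|w|}(p_w):\ w\text{ a non-empty word of }\Lambda\}.
\]
We call $\eps>0$ \emph{admissible} if $\eps\le\eps_0$ and $12\eps\le\beta\eta$.

\begin{lemma}\label{lem:regular}
Let $\eps$ be admissible. Every block contains a block $\Lambda$ such that, for some $N$, the shadows of all chains of $\Lambda$ belong to $\Reg_{\eps,N}$.
\end{lemma}

\begin{proof}
Pass to a sub-block on which, in \eqref{eq:OP}, $q\le q_0$ and $L$ is uniformly continuous. Then pass to a further sub-block of small diameter $\delta$. Let $y$ be the shadow of a chain $(x_i)$ and put $M_i=B(x_i)e^\Delta$. We have $L(x_{i+1})^{-1}A(f^iy)L(x_i)=M_i+E_i$, where
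\[
E_i=L(x_{i+1})^{-1}\big(A(f^iy)-A(x_i)\big)L(x_i)+\big(L(x_{i+1})^{-1}L(fx_i)-\Id\big)M_i .
\]
If $j$ is the distance from $i$ to the nearest junction, then $q(x_i)\le q_0e^{\eps j/4}$ and $\dist(f^iy,x_i)\le K\delta e^{-\eta j}$. So the first term is $O(\delta^\alpha)$. The second term vanishes unless $fx_i$ and $x_{i+1}$ both lie in the block. Hence $\sup_i\norm{E_i}\to0$ as $\delta\to0$, uniformly over chains.

We look for bounded sequences $X_i$, with zero diagonal blocks, and $Y_i$, block diagonal, such that $(M_i+E_i)(\Id+X_i)=(\Id+X_{i+1})(M_i+Y_i)$. Equivalently,
\[
X_{i+1}M_i-M_iX_i+Y_i=E_i+E_iX_i-X_{i+1}Y_i .
\]
On the block $(a,b)$ with $a\ne b$, the map $X\mapsto M_iXM_i^{-1}$ multiplies norms by $e^{\lambda_a-\lambda_b}$, up to a factor $e^{\pm\eps/2}$. So either it or its inverse is a uniform contraction. Summing a geometric series, we see that the left-hand side is an invertible linear operator on bounded sequences, and that the norm of its inverse is bounded independently of the chain. For small $\delta$ the contraction principle gives a solution of size $O(\sup_i\norm{E_i})$.

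We may thus assume that $\norm{X_i}\le1/2$ and that $M_i+Y_i=B_i'e^\Delta$ with $B'_i$ block diagonal and $\norm{(B_i')^{\pm1}}\le e^{\eps/2}$. Put $L_y=L(x_0)(\Id+X_0)$. Then $A^n(y)L_ye^{-n\Delta}$ equals $L(x_n)(\Id+X_n)$ times a product of $|n|$ matrices $(B'_i)^{\pm1}$. So \eqref{eq:reg} holds with $N=2q_0$.
\end{proof}

\subsection{Stable and unstable holonomies}
The cocycle $\bA$ grows slowly, so the usual construction of holonomies applies to it (compare \cite[Proposition 2.5]{Via08}).

\begin{lemma}\label{lem:hol}
Let $\eps$ be admissible and $x,y\in\Reg_{\eps,N}$. If $\dist(f^ix,f^iy)\le\varrho e^{-\eta i}$ for $0\le i\le n$, then
\[
\norm{\bA^n(y)^{-1}\bA^n(x)-\Id}\le KN^8\varrho^\beta ,
\]
with $K$ independent of $x,y,n,N,\varrho$. If the hypothesis holds for all $n$, then the limit $h^s_{x,y}=\lim_{n\to\infty}\bA^n(y)^{-1}\bA^n(x)$ exists, and for fixed $N$ and $\varrho$ it is continuous in $(x,y)$. The same holds for negative iterates, with limit $h^u_{x,y}$. For $h=h^s$ and for $h=h^u$,
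\begin{equation}\label{eq:equiv}
h_{y,y'}h_{x,y}=h_{x,y'},\qquad \bA(y)h_{x,y}=h_{fx,fy}\bA(x),\qquad\Theta(y)h_{x,y}=h_{x,y}\Theta(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $h_i=\bA^i(y)^{-1}\bA^i(x)$. By \eqref{eq:slow} and Lemma~\ref{lem:holder},
\[
\norm{h_{i+1}-h_i}=\norm{\bA^{i+1}(y)^{-1}(\bA(f^ix)-\bA(f^iy))\bA^i(x)}\le KN^8\varrho^\beta e^{(6\eps-\beta\eta)i}.
\]
This gives the estimate and uniform convergence, hence continuity. The first two identities in \eqref{eq:equiv} are immediate. For the third, the same bound shows that
\[
h_i\Theta(x)-\Theta(y)h_i=\bA^i(y)^{-1}(\Theta(f^ix)-\Theta(f^iy))\bA^i(x)\longrightarrow0.
\]
Negative iterates are treated in the same way.
\end{proof}

Suppose that $x,y,f^nx,f^ny\in\Reg_{\eps,N}$ and $\dist(f^ix,f^iy)\le\varrho e^{-\eta\min\{i,n-i\}}$ for $0\le i\le n$. Applying the lemma forwards on the first half of $[0,n]$ and backwards on the second half, we obtain
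\begin{equation}\label{eq:twosided}
\bA^n(y)=U\bA^n(x)U',\qquad\norm{U-\Id},\ \norm{U'-\Id}\le KN^8\varrho^\beta.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $Z$ be the Zariski closure of $\Per_\Lambda(A)$. By Hilbert's basis theorem, $Z$ is defined by polynomials of degree at most $D$, for some $D\ge1$. Consider the finite set
\[
\mathcal S=\Big\{\sum_im_i\lambda_i:\ m_i\in\Z_{\ge0},\ \sum_im_i\le D\Big\}.
\]
Fix an admissible $\eps$ such that
\begin{equation}\label{eq:eps}
4D\eps<\beta\eta\qquad\text{and}\qquad 2D\eps<|a-a'|\ \text{ for all distinct }a,a'\in\mathcal S.
\end{equation}
Keeping $Z$, replace $\Lambda$ by the sub-block given by Lemma~\ref{lem:regular}. We still have $\Per_\Lambda(A)\subset Z$.

When a chain appears as an argument of $A^n$, $\bA^n$, $\Theta$ or a holonomy, it stands for its shadow. By Lemma~\ref{lem:shadow}(c), $h^s_{\omega,\omega'}$ is defined when the chains have the same future, and $h^u_{\omega,\omega'}$ when they have the same past. These holonomies are uniformly bounded.

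\subsection{Homoclinic loops}
Fix a segment $z$ of $\Lambda$ and let $k=|z|$. Put
\[
o=z^\infty.z^\infty,\qquad g=\bA^k(o),\qquad\Theta_0=\Theta(o).
\]
For words $v,w$ write $\ch{v.w}$ for the chain $z^\infty v.wz^\infty$, and define
\[
\rho(w)=h^s_{\ch{w.},o}\;\bA^{|w|}\ch{.w}\;h^u_{o,\ch{.w}},\qquad\hat\rho(w)=e^{|w|\Theta_0}\rho(w).
\]
By \eqref{eq:equiv}, each $\rho(w)$ commutes with $\Theta_0$, and
\begin{equation}\label{eq:zw}
\rho(\emptyset)=\Id,\qquad\rho(zw)=\rho(w)g,\qquad\rho(wz)=g\rho(w).
\end{equation}
There are two natural ways of going from $o$ to a chain $\omega$ by holonomies:
\[
P^-(\omega)=h^u_{\omega^-.z^\infty,\,\omega}\;h^s_{o,\,\omega^-.z^\infty},\qquad
P^+(\omega)=h^s_{z^\infty.\omega^+,\,\omega}\;h^u_{o,\,z^\infty.\omega^+}.
\]
Both conjugate $\Theta_0$ to $\Theta(\omega)$. Let $J(\omega)=P^+(\omega)^{-1}P^-(\omega)$. From \eqref{eq:equiv} we get
\begin{align}
P^-\ch{v.w}\,\rho(v)&=h^u_{\ch{v.},\ch{v.w}}\,\bA^{|v|}\ch{.v}\,h^u_{o,\ch{.v}}=\bA^{|v|}\ch{.vw}\,h^u_{o,\ch{.vw}},\label{eq:I}\\
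\rho(w)\,P^+\ch{v.w}^{-1}&=h^s_{\ch{w.},o}\,\bA^{|w|}\ch{.w}\,h^s_{\ch{v.w},\ch{.w}}=h^s_{\ch{vw.},o}\,\bA^{|w|}\ch{v.w}.\notag
\end{align}
Multiplying these identities gives
\begin{equation}\label{eq:mult}
\rho(vw)=\rho(w)\,J\ch{v.w}\,\rho(v).
\end{equation}

\begin{proposition}\label{prop:reduce}
Let $H\subset G$ be closed subgroups of $\GL$. Suppose that $H$ contains every $\hat\rho(w)$, and that $G$ contains the values of $A$ and of $P^-$. Then $A$ reduces to $H$, with a $G$-valued transfer map that is $\beta$-H\"older on large sets.
\end{proposition}

\begin{proof}
We claim that for every chain $\omega$ and every junction $n>0$,
\begin{equation}\label{eq:inH}
J(\omega)\in H\qquad\text{and}\qquad P^-(\sigma^n\omega)^{-1}A^n(\omega)P^-(\omega)\in H.
\end{equation}
By \eqref{eq:mult}, $J\ch{v.w}=\hat\rho(w)^{-1}\hat\rho(vw)\hat\rho(v)^{-1}$. Applying \eqref{eq:I} to $\ch{v.ww'}$ and to $\ch{vw.w'}$, and using $A^n=\bA^ne^{n\Theta}$, we find
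\[
P^-\ch{vw.w'}^{-1}\,A^{|w|}\ch{v.ww'}\,P^-\ch{v.ww'}=\hat\rho(vw)\hat\rho(v)^{-1}.
\]
So \eqref{eq:inH} holds for chains of the form $\ch{v.w}$. Any chain agrees with chains of this form on arbitrarily long intervals around $0$. Since $H$ is closed, the claim follows from Lemma~\ref{lem:shadow}(c) and the continuity in Lemma~\ref{lem:hol}.

Let $\Lambda'$ be the set of points of $\Lambda$ that return to $\Lambda$ infinitely often in both time directions. The orbit of $x\in\Lambda'$ is a chain whose shadow is $x$. Put $s(x)=P^-(x)H\in G/H$. By \eqref{eq:inH}, $s(f^nx)=A^n(x)s(x)$ whenever $x,f^nx\in\Lambda'$. Hence $s$ extends to the full measure set $\bigcup_nf^n(\Lambda')$ in such a way that $s(fx)=A(x)s(x)$.

Given $x,y\in\Lambda'$, let $\omega$ be the chain with the past of $x$ and the future of $y$. Then $P^-(\omega)=h^u_{x,\omega}P^-(x)$ and $P^+(y)=h^s_{\omega,y}P^+(\omega)$. As $P^+H=P^-H$ on all chains,
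\[
s(y)=h^s_{\omega,y}\,h^u_{x,\omega}\,s(x).
\]
The only jump of $\omega$ occurs at time $0$ and has size $\dist(x,y)$. By Lemmas~\ref{lem:shadow}(b) and~\ref{lem:hol}, both holonomies are $\Id+O(\dist(x,y)^\beta)$. Since $s(\Lambda')$ is relatively compact in the manifold $G/H$, the map $s$ is $\beta$-H\"older on $\Lambda'$, and therefore on each $f^n(\Lambda')$.

Partition $G/H$ into countably many Borel sets, each relatively compact in the domain of a smooth local section of $G\to G/H$. Use these sections to lift $s$ to a map $P$ into $G$. Then \eqref{eq:red} holds, and almost all of $M$ is covered by countably many measurable sets on each of which $P$ is $\beta$-H\"older. Finitely many disjoint compact subsets of these sets carry measure as close to $1$ as we wish, and $P$ is $\beta$-H\"older on their union.
\end{proof}

\subsection{Polynomial identities}
The heart of the proof is the following statement.

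\begin{proposition}\label{prop:zariski}
There is an algebraic subgroup $H\subset Z$ that contains every $\hat\rho(w)$.
\end{proposition}

We use two elementary facts about \emph{exponential polynomials}. These are sequences $m\mapsto\sum_jc_j(m)\zeta_j^m$, where the $c_j$ are non-zero polynomials and the \emph{bases} $\zeta_j$ are distinct non-zero complex numbers.
\begin{enumerate}
\item[(E1)] Suppose that the eigenvalues of a matrix $b$ have moduli in $[e^{-a},e^{a}]$, and that $F$ is a polynomial of degree at most $D'$. Then $F(b^m)$, $m\geq0$, is an exponential polynomial whose bases have moduli in $[e^{-D'a},e^{D'a}]$. This follows from the Jordan form.
\item[(E2)] If an exponential polynomial is $O(r^m)$ as $m\to\infty$, then all its bases have modulus at most $r$. Indeed, its generating function has a pole at each $1/\zeta_j$.
\end{enumerate}

First we remove the Lyapunov exponents from the periodic data.

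\begin{lemma}\label{lem:strip}
For every non-empty word $w$ and every $t\in\R$, the matrix $e^{t\Theta(p_w)}\bA^{|w|}(p_w)$ belongs to $Z$.
\end{lemma}

\begin{proof}
Write $p=p_w$, $n=|w|$ and $b=\bA^n(p)$. The matrix $b$ commutes with $\Theta(p)$, and by \eqref{eq:slow} its eigenvalues have moduli in $[e^{-\eps n},e^{\eps n}]$. Let $F$ be one of the polynomials defining $Z$. Since $\Theta(p)$ is conjugate to $\Delta$, we can expand
\[
F(e^{t\Theta(p)}X)=\sum_{a\in\mathcal S}e^{ta}F_a(X),\qquad\deg F_a\le D.
\]
For all $m\ge1$ we have $e^{mn\Theta(p)}b^m=A^{mn}(p)\in\Per_\Lambda(A)$. Thus
\[
\sum_{a\in\mathcal S}e^{mna}F_a(b^m)=0\qquad(m\ge1).
\]
By (E1), the term indexed by $a$ is an exponential polynomial whose bases have moduli in $[e^{n(a-D\eps)},e^{n(a+D\eps)}]$. These intervals are disjoint by \eqref{eq:eps}, so by (E2) each term vanishes identically. In particular $F_a(b)=0$ for all $a$, and so $F(e^{t\Theta(p)}b)=0$.
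\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zariski}]
Put $\vartheta=e^{-\beta\eta k}$. The implied constants below do not depend on $m$. By \eqref{eq:slow}, $\norm{g^{\pm m}}=O(e^{\eps km})$, and by \eqref{eq:eps}, $\vartheta e^{2D\eps k}<e^{-2D\eps k}$. So (E1) and (E2) show that, for any polynomial $\Phi$ of degree at most $2D$,
\begin{equation}\label{eq:exact}
\Phi(g^m)=O(\vartheta^me^{2D\eps km})\quad\Longrightarrow\quad\Phi(g^m)=0\ \text{ for all }m\ge0.
\end{equation}
Let $V$ be the vector space of polynomials of degree at most $D$ that vanish at $e^{t\Theta_0}\rho(w)$ for all $t\in\R$ and all words $w$.

\smallskip
\emph{Step 1: $V$ contains the polynomials defining $Z$.}
Let $F$ be one of them, and fix $t$ and $w$. For $m\ge1$ let $W=z^mwz^m$. We have the following coincidences:
\begin{itemize}
\item $W^\infty.W^\infty$ agrees with $\ch{.W}$ on $[-mk,|W|+mk)$, and with $o$ on $[-mk,mk)$;
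\item $\ch{.W}$ agrees with $o$ on $(-\infty,mk)$, and $\ch{W.}$ agrees with $o$ on $[-mk,\infty)$.
\end{itemize}
By Lemma~\ref{lem:shadow}(c), the estimates of Lemmas~\ref{lem:holder} and~\ref{lem:hol} and \eqref{eq:twosided} apply with distances $O(e^{-\eta km})$. Hence $\Theta(p_W)=\Theta_0+O(\vartheta^m)$ and, using \eqref{eq:zw},
\begin{equation}\label{eq:close}
\bA^{|W|}(p_W)=(\Id+O(\vartheta^m))\,g^m\rho(w)g^m\,(\Id+O(\vartheta^m)).
\end{equation}
By Lemma~\ref{lem:strip}, $F$ vanishes at $e^{t\Theta(p_W)}\bA^{|W|}(p_W)$. Since $\norm{g^m\rho(w)g^m}=O(e^{2\eps km})$ and $\deg F\le D$, we get
\[
F(e^{t\Theta_0}g^m\rho(w)g^m)=O(\vartheta^me^{2D\eps km}).
\]
The left-hand side is a polynomial of degree at most $2D$ in $g^m$. By \eqref{eq:exact} it vanishes for $m=0$, so $F\in V$.

\smallskip
\emph{Step 2: every $F\in V$ vanishes at all the matrices $e^{t\Theta_0}\rho(w)\rho(v)$.}
By \eqref{eq:mult} and \eqref{eq:zw},
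\[
\rho(vz^{2m}w)=\rho(w)g^m\,J\ch{vz^m.z^mw}\,g^m\rho(v).
\]
Each of the four holonomies in $J\ch{vz^m.z^mw}$ joins two chains that agree on $(-\infty,mk)$ or on $[-mk,\infty)$. So this matrix is $\Id+O(\vartheta^m)$. As $F$ vanishes at $e^{t\Theta_0}\rho(vz^{2m}w)$, it follows that
\[
F(e^{t\Theta_0}\rho(w)g^{2m}\rho(v))=O(\vartheta^me^{2D\eps km}).
\]
Again \eqref{eq:exact} allows us to set $m=0$.

\smallskip
\emph{Step 3: the group.}
Let $H$ be the set of $b\in\GL$ such that $X\mapsto F(bX)$ belongs to $V$ for every $F\in V$. This set is Zariski closed. It is a group, because an injective linear map of the finite-dimensional space $V$ into itself is onto. By Step 2, and since $\rho(w)$ commutes with $\Theta_0$, it contains every $\hat\rho(w)$. Finally, every element of $V$ vanishes at $\rho(\emptyset)=\Id$. Hence $F(b)=0$ for all $b\in H$ and $F\in V$, and Step 1 gives $H\subset Z$.
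\end{proof}

Propositions~\ref{prop:zariski} and~\ref{prop:reduce} prove Theorem~\ref{thm:main} when $G=\GL$. Now suppose that $A$ takes values in an algebraic subgroup $G$. Then $H\subset Z\subset G$, and it remains to check that $P^-$ takes values in $G$. Lemma~\ref{lem:strip} implies that $e^{t\Theta(p_w)}\in G$ for all $t$ and $w$. Every shadow is a limit of points $p_w$, so $e^{t\Theta(\omega)}\in G$ for every chain $\omega$. By \eqref{eq:slow}, all the matrices $\bA^n(\omega)$ lie in $G$. Hence so do the holonomies and $P^-$. \qed

\section{H\"older continuity on large sets and the converse}\label{sec:converse}

In this section we prove Theorem~\ref{thm:converse}. Fix an admissible $\eps$ and put $s(x)=P(x)H\in\GL/H$. Then $s(fx)=A(x)s(x)$ almost everywhere.

\subsection{Local product structure and stable partitions}
We use the definition of local product structure from \cite{Via08,BP18}, with the Pesin sets $Q_\ell$ as hyperbolic blocks. The brackets of the points of $Q_\ell$ in a small closed ball form a product of an unstable and a stable set. The requirement is that the restriction of $\mu$ to each such product be equivalent to the product of its marginals. We only need the following consequence, valid after decreasing $\delta_\ell$:
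\begin{enumerate}
\item[(L)] if $\mu(E)=0$, then $[x,y]\notin E$ for $(\mu\times\mu)$-almost every pair $x,y\in Q_\ell$ with $\dist(x,y)<\delta_\ell$.
\end{enumerate}

We also use two classical results. The first is the construction of Ledrappier and Strelcyn \cite[Proposition 3.1 and its proof]{LS82}. If $\mu$ is not periodic, it gives a measurable partition $\xi$ such that, almost everywhere,
\[
f(\xi(x))\subset\xi(fx)\qquad\text{and}\qquad\bigcup_{n\ge0}f^{-n}\xi(f^nx)=W^s(x).
\]
Moreover, there is a $\xi$-saturated set $S$ of positive measure whose atoms lie in local stable manifolds of points of a Pesin set. In particular,
\begin{equation}\label{eq:atoms}
\operatorname{diam}f^n(\xi(x))\le Ke^{-\eta n}\qquad(x\in S,\ n\ge0).
\end{equation}
The second is Ledrappier's invariance principle \cite{Led86} (see also \cite{AV10}), which we state for measures carried by a graph.

\begin{theorem}[Ledrappier]\label{thm:led}
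Let $T$ be an invertible ergodic transformation of a standard probability space. Let $\xi$ be a measurable partition such that $T(\xi(x))\subset\xi(Tx)$ and $\bigvee_{n\ge0}T^n\xi$ is the partition into points. Let $B$ be a matrix cocycle over $T$ that is constant on the atoms of $\xi$, has $\log\norm{B^{\pm1}}$ integrable, and has a single Lyapunov exponent. Then every measurable $B$-invariant line field is constant on the atoms of $\xi$, outside a null set.
\end{theorem}

\subsection{Invariance under holonomies}

\begin{lemma}\label{lem:inv}
There is a full measure set $M_0\subset\Reg_\eps$ such that $s(y)=h^s_{x,y}s(x)$ whenever $x,y\in M_0$ and $\dist(f^nx,f^ny)=O(e^{-\eta n})$ as $n\to+\infty$. The analogous statement holds for $h^u$.
\end{lemma}

\begin{proof}
This is trivial if $\mu$ is periodic, so assume that it is not. By Chevalley's theorem, $H$ is the stabilizer of a line in some real rational representation $\psi$ of $\GL$. We may therefore regard $s$ as a line field invariant under $\psi\circ A$. Note that $\norm{\psi(b)^{\pm1}}$ is bounded by a polynomial in $\norm b$ and $\norm{b^{-1}}$.

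We first show that $s$ is invariant under $\bA$. Almost every point belongs to $\Reg_{\eps'}$ for all $\eps'>0$, so $\norm{\bA^n(x)^{\pm1}}$ grows subexponentially as $n\to\pm\infty$. The one-parameter group $\psi(e^{t\Theta(x)})$ is diagonalizable, with eigenvalues $e^{t\nu}$, $\nu\in\R$. Let $v$ span $s(x)$. Since $A^n=\bA^ne^{n\Theta}$, the limits of $\frac1n\log\norm{\psi(A^n(x))v}$ as $n\to+\infty$ and as $n\to-\infty$ are the largest and the smallest $\nu$ for which $v$ has a non-zero component. These limits agree almost everywhere, by Birkhoff's theorem applied to $\log\norm{\psi(A(x))|s(x)}$. Thus $e^{t\Theta(x)}$ fixes $s(x)$, and $s(fx)=\bA(x)s(x)$.

Take $\xi$ and $S$ as above. By measurable selection there is a measurable map $x\mapsto x^*\in\xi(x)\cap\Reg_\eps$, defined almost everywhere on $S$ and constant on atoms. Replacing $S$ by a smaller saturated set, we may assume that $x^*\in\Reg_{\eps,N}$ for a fixed $N$. Let $Tx=f^{\tau(x)}x$ be the first return map to $S$. Since $S$ is saturated, $\tau$ is constant on atoms. By \eqref{eq:atoms}, the restriction of $\xi$ to $S$ satisfies the hypotheses of Theorem~\ref{thm:led}.

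Put $c(x)=h^s_{x,x^*}$ and
\[
B(x)=c(Tx)\,\bA^{\tau(x)}(x)\,c(x)^{-1}=h^s_{f^{\tau(x)}(x^*),\,(Tx)^*}\;\bA^{\tau(x)}(x^*).
\]
The last expression is constant on atoms. The two points in its holonomy lie in $\xi(Tx)$ and in $\Reg_{\eps,Ne^{\eps\tau(x)}}$. By \eqref{eq:atoms}, Lemma~\ref{lem:hol} and \eqref{eq:slow}, we get $\log\norm{B(x)^{\pm1}}\le K\tau(x)$, which is integrable by Kac's lemma. The exponents of $B$ vanish, as one sees by computing them along the returns to a set where $c^{\pm1}$ is bounded. The cocycle $\psi\circ B$ has the same properties.

By Theorem~\ref{thm:led}, the invariant line field $c(x)s(x)$ is constant on atoms. This means that $s(y)=h^s_{x,y}s(x)$ for all $x\in S$ and $y\in\xi(x)$ outside a null set, which we may take to be $f$-invariant. If $x,y$ are typical and $y\in W^s(x)$, there is $n$ with $f^nx\in S$ and $f^ny\in\xi(f^nx)$. The conclusion for $x,y$ now follows from \eqref{eq:equiv}. For $h^u$, argue with $f^{-1}$.
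\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
Take a block $\Lambda$ as in Lemma~\ref{lem:regular}, of small diameter $\delta$, and put $\Lambda_n=\Lambda\cap f^{-n}\Lambda$. After removing an invariant null set we may assume two things. Every point of $\Lambda$ returns to $\Lambda$ infinitely often in both directions, and each $\Lambda_n$ is contained in the support of $\mu|\Lambda_n$.

Let $\hat\Lambda$ be the closure of the set of shadows of chains of $\Lambda$. It is a compact subset of $Q_\ell\cap\Reg_{\eps,N}$, it contains $\Lambda$, and its diameter is $O(\delta)$. For small $\delta$, brackets are defined on $\hat\Lambda$ and (L) applies. By Lemma~\ref{lem:shadow}(c) and the characterization of the bracket,
\begin{equation}\label{eq:splice}
[\pi(\omega_1),\pi(\omega_2)]=\pi(\omega_1^-.\omega_2^+).
\end{equation}
Hence $\hat\Lambda$ is closed under brackets. By \eqref{eq:bracket} and Lemma~\ref{lem:hol}, the map
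\[
U(x,y)=h^s_{[x,y],y}\;h^u_{x,[x,y]}
\]
is continuous on $\hat\Lambda\times\hat\Lambda$, and $U(x,y)=\Id+O(\dist(x,y)^\beta)$.

By (L) and Lemma~\ref{lem:inv}, $s(y)=U(x,y)s(x)$ for almost every pair $x,y\in\hat\Lambda$. Fixing a typical $x$, we see that $s$ agrees almost everywhere on $\hat\Lambda$ with a continuous map $\hat s:\hat\Lambda\to\GL/H$. By continuity, $\hat s(y)=U(x,y)\hat s(x)$ for all $x,y$ in the support of $\mu|\hat\Lambda$. So $s$ is $\beta$-H\"older on a set of positive measure, and hence on each of its iterates. These iterates cover almost all of $M$. Taking finitely many disjoint compact subsets of them proves (a).

For (b), fix $n_1,\dots,n_j\ge1$ and let $t_i=n_1+\dots+n_i$, with $t_0=0$. For $(y_1,\dots,y_j)\in\prod_i\Lambda_{n_i}$ define
\[
\Phi_1=y_1,\qquad\Phi_{i+1}=f^{-t_i}[f^{t_i}\Phi_i,\,y_{i+1}].
\]
By \eqref{eq:splice} and induction, $\Phi_j$ is the shadow of the chain formed by the past of $y_1$, the segments $(y_i,\dots,f^{n_i-1}y_i)$, and the future of $f^{n_j}y_j$. In particular $f^{t_i}\Phi_j\in\hat\Lambda$ for $0\le i\le j$. The map $\Phi_j$ is continuous. By (L) and induction, it sends the product of the measures $\mu|\Lambda_{n_i}$ to a measure absolutely continuous with respect to $\mu$. Therefore
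\[
\hat s(f^{t_b}\Phi_j)=A^{t_b-t_a}(f^{t_a}\Phi_j)\,\hat s(f^{t_a}\Phi_j)\qquad(0\le a<b\le j)
\]
for almost every $(y_1,\dots,y_j)$. Both sides are continuous and the product measure has full support, so this identity holds for every $(y_1,\dots,y_j)$.

Given a non-empty word $w$, apply the identity to the segments that make up $w^{2m}$, with $t_a=m|w|$ and $t_b=(m+1)|w|$. As $m\to\infty$, both $f^{t_a}\Phi_j$ and $f^{t_b}\Phi_j$ tend to $p_w$ by Lemma~\ref{lem:shadow}(c). Hence $A^{|w|}(p_w)$ fixes the point $\hat s(p_w)$ of $\GL/H$. This means that it is conjugate to an element of $H$. \qed

\section{Closed subgroups}\label{sec:closed}

\subsection{Proof of Theorem \ref{thm:closed}(a)}
Here $\Theta=\lambda_1\Id$ and $\beta=\alpha$. Fix an admissible $\eps$, pass to the sub-block of Lemma~\ref{lem:regular}, and use the notation of Section~\ref{sec:main}. The group $H$ contains $A^k(o)=e^{k\lambda_1}g$. It also contains $A^{|W|}(p_W)$ for $W=z^mwz^m$. By \eqref{eq:close},
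\[
A^k(o)^{-m}A^{|W|}(p_W)A^k(o)^{-m}=\big(\Id+O(\vartheta^me^{2\eps km})\big)\,\hat\rho(w)\,\big(\Id+O(\vartheta^me^{2\eps km})\big).
\]
Letting $m\to\infty$ gives $\hat\rho(w)\in H$, and Proposition~\ref{prop:reduce} applies. \qed

\medskip
The rest of the section proves part (b). We construct a discrete group that contains good approximations to the powers of a diagonal matrix $a$, although the constant cocycle $a$ never reduces to it. We then use these approximations as periodic data.

\subsection{The group}
For $k\ge1$ let $t_k=10^{-k}$, and put
\[
a=\begin{pmatrix}1&0\\0&10^{-4}\end{pmatrix},\qquad
u_k=\begin{pmatrix}1&0\\t_k&1\end{pmatrix},\qquad
v_k=\begin{pmatrix}1+t_k&-(1+t_k)t_k\\0&1\end{pmatrix}.
\]
Let $\Gamma$ be the group generated by the matrices $s_k=u_ka^kv_k$. We denote the spectral radius by $\spr$.

\begin{lemma}\label{lem:pingpong}
The group $\Gamma$ is discrete and is freely generated by the $s_k$. Let $e_k:\Gamma\to\Z$ be the exponent sum of $s_k$. If $\gamma\in\Gamma\setminus\{\Id\}$ and $\spr(\gamma)<2$, then the numbers $e_k(\gamma)$ are non-negative and not all zero, and
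\[
\spr(\gamma)\ge\prod_k(1+t_k/2)^{e_k(\gamma)}.
\]
\end{lemma}

\begin{proof}
Writing $t=t_k$, the relation $(x',y')=s_k(x,y)$ reads
\[
x'=(1+t)(x-ty),\qquad y'-tx'=t^4y .
\]
In $\R^2\setminus\{0\}$ consider the pairwise disjoint cones
\[
C_k^+=\{|y-t_kx|\le t_k|x|/2\},\qquad C_k^-=\{|x-t_ky|\le t_k|y|/2\}.
\]
If $(x,y)\notin C_k^-$, then $|x'|>t|y|/2$, so $|y'-tx'|\le2t^3|x'|$. Thus $s_k$ maps the complement of $C_k^-$ into $C_k^+$, and $s_k^{-1}$ maps the complement of $C_k^+$ into $C_k^-$. Every non-trivial reduced word therefore sends $(1,1)$ into the union of the cones. The closure of this union does not contain $(1,1)$, so $\Gamma$ is free and discrete.

Define $\nu(x,y)=|x|$ on each $C_j^+$, and $\nu(x,y)=t_j|y|/4$ on $C_j^-$. We follow $\nu$ along one step of a reduced word.
\begin{itemize}
\item If $(x,y)\in C_j^+$, then $|y|\le0.15|x|$. So $|x'|\ge(1+t)(1-0.15t)|x|\ge(1+t/2)\nu(x,y)$.
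\item If $(x,y)\in C_j^-$ with $j\ne k$, then $|x'|\ge(|t_j-t|-t_j/2)|y|\ge0.4t_j|y|=1.6\nu(x,y)$.
\item If $(x',y')$ lies in a cone other than $C_k^+$, then $|y'-tx'|\ge t\nu(x',y')/2$. So $\nu(x,y)=t^{-3}|y'-tx'|/4\ge2\nu(x',y')$.
\end{itemize}
Thus $s_k$ multiplies $\nu$ by at least $1+t_k/2$, and $s_k^{-1}$ multiplies it by at least $2$. Apply the powers of a cyclically reduced word to a vector in the cone into which its leftmost letter maps. Since $\nu$ is bounded by the norm, the spectral radius of the word is at least the product of these factors over its letters. If the spectral radius is less than $2$, no inverse letter occurs. The lemma follows because $\spr$ and $e_k$ are invariant under conjugation.
\end{proof}

\begin{lemma}\label{lem:nored}
The constant cocycle $a$ does not reduce to $\Gamma$ over any probability preserving transformation.
\end{lemma}

\begin{proof}
Suppose that it does, with transfer map $P$. By Poincar\'e recurrence there are a point $x$ and times $n_j\to\infty$ such that $b_j=P(f^{n_j}x)$ tends to $b=P(x)$ and $\gamma_j=b_j^{-1}a^{n_j}b\in\Gamma$. With $\Pi=\diag(1,0)$ we have $\gamma_j\to b^{-1}\Pi b$, so $\spr(\gamma_j)\to1$.

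Fix $j$ so large that $\gamma_j\ne\Id$, $\spr(\gamma_j)<2$ and $\spr(b^{-1}\Pi b_j)<2$. By Lemma~\ref{lem:pingpong}, $e_k(\gamma_j)\ge1$ for some $k$. As $i\to\infty$,
\[
\gamma_i\gamma_j^{-1}=b_i^{-1}a^{n_i-n_j}b_j\longrightarrow b^{-1}\Pi b_j .
\]
So for large $i$ the same lemma gives $e_k(\gamma_i\gamma_j^{-1})\ge0$. Hence $e_k(\gamma_i)\ge1$, and so $\spr(\gamma_i)\ge1+t_k/2$. This contradicts $\spr(\gamma_i)\to1$.
\end{proof}

\subsection{The cocycle}
The non-wandering set of Smale's diffeomorphism consists of a sink, a source and the horseshoe. On the horseshoe, $f$ is bi-H\"older conjugate to the shift on $\Sigma=\{0,1\}^\Z$, with $\dist(x,y)=2^{-\min\{|i|:\,x_i\ne y_i\}}$. We identify the two.

Let $X\subset\Sigma$ be the Fibonacci subshift and let $\mu$ be its unique invariant probability measure. The subshift $X$ is aperiodic and linearly recurrent. Hence \cite{DHS99} there is an integer $c\geq1$ such that, in any sequence of $X$, every word of $X$ of length $R\ge1$ occurs with gaps between $R/c$ and $cR$.

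For $x\notin X$ let $r(x)\ge1$ be the least $r$ such that $x_{-r}\dots x_r$ is not a word of $X$. Then $\dist(x,X)=2^{-r(x)}$ and $|r(fx)-r(x)|\le1$. Fix $\bar x\in X$. Call $x\notin X$ \emph{marked} if $x_i=\bar x_i$ for $0\le i<\lfloor r(x)/(8c)\rfloor$.

\begin{lemma}\label{lem:markers}
Let $x\notin X$ and $r=r(x)$.
\begin{enumerate}
\item[(a)] There are $1\le j,j'\le\max\{1,r/4\}$ such that $f^jx$ and $f^{-j'}x$ are marked.
\item[(b)] If $x$ and $f^jx$ are marked and $j\ne0$, then $|j|\ge r/(32c^2)$.
\item[(c)] If $\dist(x,y)\le\dist(x,X)^4$ and $|j|\le r$, then $f^jx$ is marked if and only if $f^jy$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|j|\le r$ we have $r(f^jx)\le2r$. So whether $f^jx$ is marked depends only on $x_{-3r}\dots x_{3r}$, which gives (c).

Let $R=\lfloor r/(4c)\rfloor$. For $|j|\le r$, the point $f^jx$ is marked as soon as $\bar x_0\dots\bar x_{R-1}$ occurs in $x$ at position $j$. If $R=0$, take $j=j'=1$. Otherwise recall that $x$ agrees with a sequence of $X$ on $(-r,r)$, and that $2cR\le r/2$. So this word occurs at some position in $[1,cR]$ and at some position in $[-cR,-1]$. This gives (a).

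For (b) we may assume that $|j|\le r/2$. With $R'=\lfloor r/(16c)\rfloor$, the word $\bar x_0\dots\bar x_{R'-1}$ then occurs at the positions $0$ and $j$, inside $(-r,r)$. Hence $|j|\ge\max\{1,R'/c\}\ge r/(32c^2)$.
\end{proof}

We use the following test for H\"older continuity. Let $\varphi$ be a matrix-valued map on $\Sigma$. Suppose that, for some $\theta>0$, we have $\norm{\varphi(x)-\Id}\le K\dist(x,X)^\theta$ for all $x$, and $\norm{\varphi(x)-\varphi(y)}\le K\dist(x,y)^\theta$ whenever $\dist(x,y)\le\dist(x,X)^4$. Then $\varphi$ is H\"older. Indeed, for the remaining pairs both points lie within $\dist(x,y)^{1/4}$ of $X$.

For a marked point $x$, let $f^kx$ and $f^{-k'}x$ be the next and the previous marked points on its orbit, and put $v(x)=v_k$ and $u(x)=u_{k'}$. At all other points put $u=v=\Id$. By Lemma~\ref{lem:markers} and the test, $u$ and $v$ are H\"older. Define
\[
A_0(x)=u(fx)\,a\,v(x).
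\]
Then $A_0=a$ on $X$, and $A_0^k(x)=s_k$ whenever $x$ and $f^kx$ are consecutive marked points. So $A_0^n(p)\in\Gamma$ for every \emph{marked} periodic point $p=f^np$. It remains to modify $A_0$ so that this holds at all periodic points.

Each $A_0(x)$ maps the cone of vectors with slope at most $1$ in absolute value into the cone of those with slope at most $1/2$. Hence $A_0$ has a dominated splitting into two invariant line fields. They are H\"older, as is always the case for a dominated splitting of a H\"older cocycle, and over $X$ they are the coordinate axes. Let $L(x)$ be the matrix with unit diagonal whose columns span these lines. Then $L$ is H\"older, $\det L>0$, $L=\Id$ on $X$, and
\[
D(x)=L(fx)^{-1}A_0(x)L(x)
\]
is diagonal.

For $x\notin X$ let $\tau(x)\ge0$ be the least integer such that $f^{-\tau(x)}x$ is marked, and put $\tilde L(x)=L(f^{-\tau(x)}x)$. On $X$ put $\tilde L=\Id$. By Lemma~\ref{lem:markers}(a),
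\[
\dist(f^{-\tau(x)}x,X)\le2\dist(x,X)^{3/4}.
\]
If $\dist(x,y)\le\dist(x,X)^4$, then $\tau(y)=\tau(x)\le r(x)$ by Lemma~\ref{lem:markers}, and so
\[
\dist(f^{-\tau(x)}x,f^{-\tau(y)}y)\le2^{r(x)}\dist(x,y)\le\dist(x,y)^{3/4}.
\]
By the test, $\tilde L$ is H\"older. Hence so is
\[
A(x)=\tilde L(fx)D(x)\tilde L(x)^{-1}.
\]

Let $p=f^np$ be a periodic point of $\Sigma$. Then $p\notin X$, and $p'=f^{-\tau(p)}p$ is marked. Diagonal matrices commute, so $D^n(p)=D^n(p')$. Therefore
\[
A^n(p)=L(p')D^n(p')L(p')^{-1}=A_0^n(p')\in\Gamma .
\]

Finally we extend $A$ to the sphere. An entrywise H\"older extension has positive determinant on a union of finitely many disjoint closed discs that cover the horseshoe and avoid the sink and the source. The group of matrices with positive determinant is connected. So we can extend further to a H\"older map $S^2\to GL(2,\R)$ that equals $\Id$ at the sink and at the source. Now $\Per(A)\subset\Gamma$, while $A=a$ on the support of $\mu$. By Lemma~\ref{lem:nored}, $A$ does not reduce to $\Gamma$. This proves Theorem~\ref{thm:closed}(b). \qed

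\begin{remark}\label{rem:lps}
The same measure shows that Theorem~\ref{thm:converse} fails without local product structure. There is a continuous factor map $\phi:X\to\R/\Z$ onto the rotation by the golden mean $\theta$. Let $A$ be the constant rotation of $\R^2$ by the angle $2\pi\theta$. It is a coboundary, with $P(x)$ the rotation by $2\pi\phi(x)$. However, $\Id\notin\Per(A)$. Moreover, $P$ is not H\"older on any set of positive measure, because $X$ has Hausdorff dimension zero while $\phi_*\mu$ is Lebesgue measure.
\end{remark}

\end{document}
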